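\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Zhu}{\operatorname{Zhu}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Ob}{\mathcal{H}}
\newcommand{\md}[1]{\langle #1\rangle}

\title{Twisted Zhu algebras of all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

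\begin{document}

\begin{abstract}
We construct PBW bases for the twisted Zhu algebras of all levels of a freely generated pregraded vertex superalgebra, and for the bimodules between them. Level zero is a theorem of Genra. Under a boundedness condition on the weights, the automorphism need not be diagonalizable. The bases come from a structure theorem that does not assume free generation. We use it to extend a theorem of Song and Zeng to a characterization of classical freeness, and to treat twisted Zhu algebras over smooth associated schemes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a vertex superalgebra $V$, a Hamiltonian operator $H$ on it, and a locally finite automorphism $g$ that commutes with $H$. Write $g=g_s\mathrm{e}^{2\pi i\mathcal N}$ for the Jordan decomposition and put $D=\partial+H+\mathcal N$. To each pair of levels $n,m\geq0$ one attaches the quotient
\begin{align*}
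Z_{n,m}(V)=V/\bigl(V\circ V+(D+m-n)V\bigr),
\end{align*}
where $\circ$ is the product \eqref{eq:circ}. These spaces describe how modes carry degree $m$ of a $g$-twisted module to degree $n$. For $n=m=0$ one gets the twisted Zhu algebra \cite{Zhu,DK06,HY}, for $n=m$ the higher level twisted Zhu algebras \cite{DLM,vE}, and for general $n,m$ the bimodules of Dong and Jiang \cite{DJ1,DJ2}. Section \ref{sec:def} gives the precise comparison.

Genra \cite[Theorem A]{G} found a PBW basis of $Z_{0,0}(V)$ when $V$ is freely generated and pregraded, the weights are real, and $g$ is diagonalizable with eigenvalues of modulus $1$. The case $g=\mathrm{e}^{2\pi iH}$ is due to De Sole and Kac \cite{DK06}. More recently, Song and Zeng \cite{SZ} determined the associated graded algebra of $Z_{0,0}(V)$ for classically free $\Z_{\geq0}$-graded $V$ and $g=1$. We prove one theorem that contains both results and holds at every level.

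For the first statement, suppose that $V$ is freely generated by $\{e_\alpha\}$ in the filtered sense (F) of Section \ref{sec:filt}. This covers the hypotheses of \cite{G}. It also allows generators of degree zero, complex weights, and non-diagonalizable $g$. Let $\mathrm{e}^{2\pi i\mu_\alpha}$, with $\mu_\alpha\in\C/\Z$, be the eigenvalue of $g_s\mathrm{e}^{-2\pi iH}$ on $e_\alpha$. Let $e_\alpha\md{k}$ be the truncated mode \eqref{eq:mode}.

\begin{thmA}[Theorem \ref{thm:PBW}]
Assume {\rm(F)}. For all $n,m\geq0$, a basis of $Z_{n,m}(V)$ is given by the ordered monomials
\begin{align*}
e_{\alpha_1}\md{k_1}\cdots e_{\alpha_r}\md{k_r}\vac,\qquad
k_i\in\mu_{\alpha_i},\quad \sum_ik_i=m-n,\quad \sum_{k_i>0}k_i\leq m.
\end{align*}
\end{thmA}

If $n=m=0$, all $k_i$ vanish and we recover Genra's basis. For non-diagonalizable $g$, level zero was computed for affine vertex algebras by Yang \cite{Y}. At positive levels there are computations for Heisenberg, Virasoro and Weyl vertex algebras \cite{AB,BVY,DGK,BFOY}, and results on spanning sets of $V\circ V$ \cite{VW}. We know of no earlier basis theorem at positive levels for general non-linear operator products. Theorem A applies to every universal $W$-algebra and every automorphism of it that preserves the weights.
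\smallskip

Now drop free generation, and assume only that $V$ has a good filtration (Section \ref{sec:filt}). One exists whenever the weights lie in $\frac1L\Z_{\geq0}$ for an integer $L\geq1$. Then $\gr V$ is a differential superalgebra, and there is a surjection
\begin{align*}
\eta\colon Z_{n,m}(\gr V)\twoheadrightarrow\gr Z_{n,m}(V).
\end{align*}
Write $\gr V=P/I$ with $P$ a free differential superalgebra, and set
\begin{align*}
\Ob=\frac{I\cap\bigl(P\circ P+(D+m-n)P\bigr)}{I\circ P+P\circ I+(D+m-n)I}.
\end{align*}
This space is defined by commutative algebra alone.

\begin{thmB}[Theorem \ref{thm:main}]
For all $g,n,m$ we have $\dim\Ker\eta\leq\dim\Ob$. In particular, $\eta$ is an isomorphism if $\Ob=0$.
\end{thmB}

Theorem A is the case $I=0$. For the next two results, let the weights lie in $\frac1L\Z_{\geq0}$. Let $R_V$ be the $C_2$-algebra, and let $J_\infty R_V=\bigoplus_{j\geq0}(J_\infty R_V)^{(j)}$ be its arc algebra, graded by the number of derivatives.

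\begin{thmC}[Theorem \ref{thm:cf}, Corollary \ref{cor:rational}]
Let $g=\mathrm{e}^{2\pi iH}$. There are surjections
\begin{align*}
(J_\infty R_V)^{(n)}\twoheadrightarrow\gr Z_{n,0}(V),\qquad n\in\Z_{\geq0},
\end{align*}
and all of them are bijective if and only if $V$ is classically free. In particular, a simple rational vertex operator algebra with non-negative weights is classically free if and only if
\begin{align*}
\dim(J_\infty R_V)^{(n)}=\sum_M\dim M(0)\dim M(n)\quad\text{for all }n\geq0,
\end{align*}
where $M=\bigoplus_{n\geq0}M(n)$ runs over its simple modules.
\end{thmC}

The theorem of Song and Zeng is the bijectivity for $n=0$. That condition alone does not imply classical freeness, as the Ising model shows.

\begin{thmD}[Theorem \ref{thm:smooth}, Example \ref{ex:counter}]
If $V$ is classically free and $R_V$ is finitely generated and smooth, then $\eta$ is an isomorphism for all $g,n,m$. In particular, $\gr Z_{0,0}(V)$ is the algebra of functions on the fixed scheme of $g_s\mathrm{e}^{-2\pi iH}$ in $\operatorname{Spec}R_V$. Without smoothness this can fail, already for an involution.
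\end{thmD}

For $R_V$ a polynomial superalgebra and level zero, compare \cite[Theorem E]{G}. The counterexample shows that the naive twisted version of \cite{SZ} is false.
\smallskip

The proofs in \cite{DK06,G,SZ} work by rearranging products in $V$. We instead construct linear functionals on $Z_{n,m}(V)$, one filtration step at a time, by finding rational functions with prescribed poles and growth. Describing dual spaces by correlation functions is an old idea; see \cite{FS,GG}. The definition of $\Ob$ imitates Hopf's formula in group homology. It was suggested by the theorem of van Ekeren and Heluani \cite{EH} that a first Koszul homology group detects arc algebras.

Section \ref{sec:zhu} contains the definitions, and Section \ref{sec:diff} treats the commutative case. Section \ref{sec:corr} solves the problem on rational functions. Theorems A and B are proved in Section \ref{sec:main}, and Theorems C and D in Section \ref{sec:schemes}. Section \ref{sec:appl} discusses induced modules, $W$-algebras and rational vertex operator algebras.

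\section{Twisted Zhu algebras and bimodules}\label{sec:zhu}

We order $\C$ lexicographically, comparing real parts first. If the weights and levels are real and the eigenvalues of $g$ have modulus $1$, only real numbers are ever compared.

\subsection{The exponential coordinate}
A Hamiltonian operator is an even diagonalizable operator $H$ with
\begin{align*}
[H,Y(a,x)]=x\partial_xY(a,x)+Y(Ha,x).
\end{align*}
Its eigenvalues are the weights. In the decomposition $g=g_s\mathrm{e}^{2\pi i\mathcal N}$, the operator $g_s$ is a diagonalizable automorphism and $\mathcal N$ is a locally nilpotent derivation. Hence $H'=H+\mathcal N$ is locally finite and satisfies the same commutation relation as $H$. For $\mu\in\C/\Z$, let $V^\mu$ be the eigenspace of $g_s\mathrm{e}^{-2\pi iH}$ for the eigenvalue $\mathrm{e}^{2\pi i\mu}$. As in \cite{Zhu,H}, put
\begin{align*}
Y[a,z]=Y(\mathrm{e}^{zH'}a,\mathrm{e}^z-1)=\sum_{j\in\Z}a_{[j]}z^{-j-1}.
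\end{align*}
These fields are mutually local, because $H'$ is locally finite and $\mathrm{e}^z-\mathrm{e}^w$ is $z-w$ times a unit. The vacuum axioms are clear. For $D=\partial+H'$ we have
\begin{align*}
[D,Y(a,x)]=(1+x)\partial_xY(a,x)+Y(H'a,x),
\end{align*}
so $[D,Y[a,z]]=\partial_zY[a,z]$. Thus $Y[\,\cdot\,,z]$ is a second vertex superalgebra structure on $V$, with translation operator $D$.

From now on $W=\bigoplus_{\mu\in\C/\Z}W^\mu$ is any $\C/\Z$-graded vertex superalgebra, with fields $Y[a,z]$ and translation operator $D$. \emph{Homogeneous} refers to $\mu$ and the parity. Our first example is $V$ with the structure just defined. Our second is a \emph{differential superalgebra}: a $\C/\Z$-graded supercommutative algebra with an even derivation $D$ preserving the grading, where $Y[a,z]b=(\mathrm{e}^{zD}a)b$.

\subsection{Definitions}\label{sec:def}
Fix $n,m\geq0$. For $\mu\in\C/\Z$, let $s=s_\mu$ be the least element of $\mu$ greater than $m$, and define $N=N_\mu\geq0$ by
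\begin{align*}
S_\mu:=\{k\in\mu\mid -n\leq k\leq m\}=\{s-1,\dots,s-N\}.
\end{align*}
Then $s>m$ and $s-N-1<-n$. For $a\in W^\mu$ and $b\in W$, set
\begin{align}\label{eq:circ}
a\circ b=\Res_z\frac{\mathrm{e}^{sz}}{(\mathrm{e}^z-1)^{N+1}}Y[a,z]b.
\end{align}
For graded subspaces $U,U'$, let $U\circ U'$ be the span of all such products. Put
\begin{align*}
O(W)=W\circ W+(D+m-n)W,\qquad Z(W)=Z_{n,m}(W)=W/O(W).
\end{align*}
For $a\in W^\mu$ and $k\in S_\mu$, the \emph{truncated mode} is
\begin{align}\label{eq:mode}
a\md{k}=\Res_zf_k(\mathrm{e}^z)Y[a,z],\qquad
f_k(t)=t^s\sum_{i=0}^{N+k-s}\binom{k-s}{i}(t-1)^{k-s-i}.
\end{align}
The sum is the beginning of the expansion of $t^{k-s}$ at infinity. So $f_k$ has order greater than $m$ at $t=0$, and $f_k-t^k$ has degree less than $-n$ at $t=\infty$. The residue theorem for the form $f_k(t)t^{-j-1}dt$ gives
\begin{align}\label{eq:dual}
\Res_zf_k(\mathrm{e}^z)\mathrm{e}^{-jz}=\delta_{j,k},\qquad j,k\in S_\mu.
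\end{align}

For $W=V$, the substitution $x=\mathrm{e}^z-1$ gives
\begin{align*}
a\circ b=\Res_xx^{-N-1}Y\bigl((1+x)^{H'+s-1}a,x\bigr)b.
\end{align*}
This identifies $Z_{n,m}(V)$ with the known objects.
\begin{enumerate}
\item[(a)] In the setting of \cite{G}, take $n=m=0$. If $\mu=0$, then $a\circ b$ is the product $a*_{-2}b$ of that paper, and $a\circ\vac=Da$. If $\mu\neq0$, it is $a*_{-1}b$, and $a\circ\vac=a$. Hence $O(V)=J_{g,H}(V)\oplus\bigoplus_{\mu\neq0}V^\mu$ and $Z_{0,0}(V)=\Zhu_{g,H}V$. Its product is $a\md{0}b$.
\item[(b)] If $V$ is a vertex operator algebra and the eigenvalues of $g$ have modulus $1$, then $Z_{0,0}(V)$ is the algebra $A_g(V)$ of \cite{HY}, again with product $a\md{0}b$.
\item[(c)] If moreover $g^L=1$ and $n,m\in\frac1L\Z_{\geq0}$, then $O(V)$ is the space $O'_{g,n,m}(V)$ of \cite{DJ2}, and $a\md{k}b$ is the product $a*^n_{g,m,n+k}b$. The bimodule $A_{g,n,m}(V)$ was defined using an a priori larger subspace. The two subspaces are equal by \cite{YZ}; see also \cite{L22}. So $Z_{n,m}(V)=A_{g,n,m}(V)$.
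\end{enumerate}
We use (c) only in Section \ref{sec:appl}. Outside the settings where products have been constructed, we regard $Z_{n,m}(V)$ simply as a superspace.

\subsection{Good filtrations}\label{sec:filt}
A \emph{good filtration} of $W$ is an exhaustive chain $0=G_{-1}\subset G_0\subset G_1\subset\cdots$ of subspaces, graded for $\mu$ and the parity, such that $\vac\in G_0$ and
\begin{align*}
(G_p)_{[j]}G_q\subset G_{p+q}\quad(j\in\Z),\qquad
(G_p)_{[j]}G_q\subset G_{p+q-1}\quad(j\geq0).
\end{align*}
Then $A=\gr W=\bigoplus_pA_p$ is a differential superalgebra, and we call $p$ the \emph{degree}. Give $Z(W)$ the quotient filtration. Taking symbols commutes with $\circ$ and $D$, so there is a graded surjection
\begin{align}\label{eq:eta}
\eta\colon Z(A)\twoheadrightarrow\gr Z(W).
\end{align}

Suppose that a filtration of $V$ is stable under $g$ and $H$ and is good for the original products $a_{(j)}b$. Then it is good for the products $a_{[j]}b$, since $a_{[j]}b$ is a linear combination of vectors $(H'^{\,i}a)_{(l)}b$ with $l\geq j$. Both structures induce the same multiplication on $\gr V$, with derivations $\partial$ and $\partial+H'$ respectively. The hypothesis of Theorem A is the following.
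\begin{enumerate}
\item[(F)] $V$ has such a filtration, and there is an ordered family of homogeneous $H$-eigenvectors $e_\alpha\in G_{p_\alpha}\cap V^{\mu_\alpha}$ such that $\gr V$ is the free supercommutative algebra on the symbols of the $\partial^je_\alpha$, $j\geq0$. If $g$ is not diagonalizable, the weights occurring in each $G_p$ are bounded below.
\end{enumerate}
Under the hypotheses of \cite[Theorem A]{G}, rescale the discrete grading group to $\Z$. The filtration given by the pregrading is good by \cite[Lemma 6.5]{DK05}. Its $p$-th term has as a basis the ordered monomials of degree at most $p$, by \cite[Lemma 3.18]{DK06}. So (F) holds.

\section{Differential superalgebras}\label{sec:diff}

\subsection{The commutative case}\label{sec:comm}
Let $A$ be a differential superalgebra, and put $Q_\mu(D)=\prod_{k\in S_\mu}(D+k)$. For $a\in A^\mu$, formula \eqref{eq:circ} reads
\begin{align*}
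a\circ b=\left(\binom{D+s-1}{N}a\right)b=\frac1{N!}\bigl(Q_\mu(D)a\bigr)b.
\end{align*}
Thus $A\circ A$ is a differential ideal. On $\bar A=A/(A\circ A)$ the derivation $D$ is diagonalizable. We call $\bar A(k)=\Ker(D+k)$ the component of \emph{index} $k$. The index is an algebra grading, and
\begin{align}\label{eq:index}
\bar A(k)=0\ \text{ unless }-n\leq k\leq m,\qquad Z(A)\simeq\bar A(m-n).
\end{align}
Let $a_k$ be the component of index $k$ of the image of $a\in A^\mu$. The image of $\mathrm{e}^{zD}a$ is $\sum_{k\in S_\mu}a_k\mathrm{e}^{-kz}$. By \eqref{eq:dual}, $a\md{k}$ acts on $\bar A$ as multiplication by $a_k$.

Order the pairs $(k,\alpha)$ lexicographically. A monomial in symbols labelled by such pairs is \emph{ordered} if its labels weakly increase and no odd symbol is repeated.

\begin{lemma}\label{lem:free}
Let $P$ be the free differential superalgebra on homogeneous elements $x_\alpha\in P^{\mu_\alpha}$. Then $\bar P$ has as a basis the ordered monomials in the $x_{\alpha,k}$, $k\in\mu_\alpha$, whose positive indices have sum at most $m$ and whose negative indices have sum at least $-n$.
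\end{lemma}
\begin{proof}
Take the free supercommutative algebra on symbols $\xi_{\alpha,k}$, $k\in S_{\mu_\alpha}$, with $D\xi_{\alpha,k}=-k\xi_{\alpha,k}$. Let $B$ be its quotient by the ideal generated by the monomials of total index outside $[-n,m]$. Then $B$ has a basis of the stated form, and $B\circ B=0$. The assignments $\xi_{\alpha,k}\mapsto x_{\alpha,k}$ and $x_\alpha\mapsto\sum_k\xi_{\alpha,k}$ define mutually inverse homomorphisms between $B$ and $\bar P$.
\end{proof}

\subsection{Arc algebras}
For a supercommutative algebra $R$, let $J=J_\infty R$ be the universal differential superalgebra on $R$, with derivation $\partial$. It is graded by the \emph{jet degree}: $J=\bigoplus_{j\geq0}J^{(j)}$, where $J^{(0)}=R$ and $\partial$ raises $j$ by one. We always assume that $R$ is graded by $\mu$ and by a degree $p\geq0$. We extend these gradings to $J$ so that $\partial$ preserves them.

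\begin{lemma}\label{lem:change}
Let $\delta$ be an even derivation of $J$ preserving $\mu$ and $p$. Suppose that $J$ has a further compatible algebra grading, bounded below on each $J_p$, for which $R$ is graded, $\partial$ has degree $1$ and $\delta$ has degree $0$. Then there is a graded isomorphism $(J,\partial)\simeq(J,\partial+\delta)$ that is the identity on $R$. This applies in particular if $\delta$ preserves the jet degree.
\end{lemma}
\begin{proof}
The universal property gives a homomorphism $\Theta$, preserving $\mu$ and $p$, with $\Theta(\partial^jr)=(\partial+\delta)^jr$ for $r\in R$. The operator $\Theta-1$ lowers the further grading by positive integers. Hence it is locally nilpotent, and $\Theta$ is bijective.
\end{proof}

\subsection{The obstruction space}
Let $A=\bigoplus_{p\geq0}A_p$ be a differential superalgebra with a degree grading preserved by $D$. Choose a presentation $A=P/I$, where $P$ is free on homogeneous generators $x_\alpha$ of degrees $p_\alpha\geq0$. Define the graded space
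\begin{align}\label{eq:H}
\Ob=\bigoplus_p\Ob_p=\frac{I\cap O(P)}{I\circ P+P\circ I+(D+m-n)I}.
\end{align}
Here $I\circ P$ is the ideal generated by all $Q_\mu(D)I^\mu$, and $P\circ I=(P\circ P)I$.

\begin{lemma}\label{lem:Hzero}
If $I\cap(P\circ P)=I\circ P+P\circ I$, then $\Ob=0$.
\end{lemma}
\begin{proof}
The image of $I$ in $\bar P$ is $D$-stable, hence graded by the index. The image of any $y\in I\cap O(P)$ has no component of index $m-n$. Therefore $y\in(D+m-n)I+I\cap(P\circ P)$.
\end{proof}

\section{Correlation functions}\label{sec:corr}

\subsection{Bounded functions}
Let $\mathcal L_r$ be the ring $\C[[z_1,\dots,z_r]]$ with all $z_i-z_j$, $i\neq j$, inverted. Put
\begin{align*}
t_i=\mathrm{e}^{z_i},\qquad t^{k}=\mathrm{e}^{k_1z_1+\dots+k_rz_r},\qquad \Omega=\prod_{i<j}(t_i-t_j).
\end{align*}
Fix a \emph{type} $(\mu_1,\dots,\mu_r)\in(\C/\Z)^r$. A \emph{Laurent polynomial} of this type is a finite linear combination of the $t^{-k}$ with $k_i\in\mu_i$. A \emph{rational function} is a Laurent polynomial divided by a power of $\Omega$. Both are elements of $\mathcal L_r$.

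For $F\in\mathcal L_r$ and $i\neq j$, substitute $z_i=z_j+u$ and expand as a Laurent series in $u$. Let $\rho_{ij}^lF\in\mathcal L_{r-1}$ be the coefficient of $u^{-l-1}$. We call the $\rho^l_{ij}F$ with $l\geq0$ the \emph{polar coefficients} of $F$. The operator $\rho_{ij}^l$ preserves rationality and the total degree in $t$. It changes the type by deleting $\mu_i$ and replacing $\mu_j$ with $\mu_i+\mu_j$. A rational function whose polar coefficients vanish is a Laurent polynomial. In particular, so is a rational function that lies in $\C[[z_1,\dots,z_r]]$.

For a rational function $F$ and $T\subset\{1,\dots,r\}$, replace $t_i$ by $\lambda t_i$ for all $i\in T$, and expand at $\lambda=0$ as
\begin{align*}
\sum_d\lambda^dF_{T,d}.
\end{align*}
The exponents $d$ lie in one coset of $\Z$ and are bounded below. The denominator of $F_{T,d}$ involves $t_i-t_j$ only if $i,j$ both lie in $T$ or both lie outside $T$. For such $i,j$,
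\begin{align}\label{eq:commute}
\rho_{ij}^l(F_{T,d})=(\rho_{ij}^lF)_{T\setminus\{i\},d}.
\end{align}
Indeed, after both substitutions, a factor of $\Omega$ joining $T$ to its complement is an invertible power series in $\lambda$ and $u$. Every other factor is a power of $\lambda$ times a series in $u$. So the two expansions commute.

\begin{definition}
A rational function $F$ is \emph{bounded} if it is homogeneous of total degree $n-m$ in $t$, and $F_{T,d}=0$ for all $T$ and all $d<-m$.
\end{definition}

By \eqref{eq:commute}, every $\rho^l_{ij}$ with $l\in\Z$ preserves boundedness. So does permuting the variables, or adding a variable of type $0$ on which $F$ does not depend.

\begin{proposition}\label{prop:cousin}
Fix a type, and let $F\in\mathcal L_r$. If all polar coefficients of $F$ are bounded rational functions of the corresponding types, then there is a bounded $F'$ of the given type with $F'-F\in\C[[z_1,\dots,z_r]]$.
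\end{proposition}
\begin{proof}
We modify $F$ by power series three times. This does not change its polar coefficients.

\emph{Step 1: we may assume that $F$ is rational.}
Put $y_i=t_i-1$, so that $\C[[z]]=\C[[y]]$. Choose $K$ with $\Omega^KF\in\C[[y]]$. Choose $\nu_i\in\mu_i$ and set $\Phi=t^\nu\Omega^KF$.

Let $i\neq j$ and $0\leq l<K$. The series $\Omega^K|_{z_i=z_j+u}$ is divisible by $u^K$, so the coefficient of $u^l$ in $\Phi|_{z_i=z_j+u}$ involves only polar coefficients of $F$. This coefficient is therefore a rational function with integer exponents. It is also a power series, hence a Laurent polynomial. Since $\partial_{y_i}=t_i^{-1}\partial_{z_i}$, the series
\begin{align*}
\partial_{y_i}^{\,l}\Phi\big|_{y_i=y_j},\qquad i\neq j,\quad 0\leq l<K,
\end{align*}
are Laurent polynomials in $t$ as well. After increasing the $\nu_i$ by large integers, they are polynomials in $y$.

Write $\Phi=\sum_{c\geq0}\Phi_c$ with $\Phi_c$ homogeneous of degree $c$ in $y$. There is $c_0$ such that for $c>c_0$ all the above derivatives of $\Phi_c$ vanish. Then $\Phi_c$ is divisible by each $(y_i-y_j)^K$, and hence by $\Omega^K$. So $F$ differs by a power series from the rational function $t^{-\nu}\Omega^{-K}\sum_{c\leq c_0}\Phi_c$.

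\emph{Step 2: we may assume that $F$ is homogeneous of degree $n-m$ in $t$.}
The finitely many components of other degrees have no polar coefficients. They are Laurent polynomials, and we discard them.

\emph{Step 3: the growth conditions.}
If $d<-m$, then $F_{T,d}$ has no polar coefficients, by \eqref{eq:commute} and the hypothesis. So it is a Laurent polynomial. For $k\in\mu_1\times\dots\times\mu_r$ put $k(T)=\sum_{i\in T}k_i$, and call $T$ \emph{large} for $k$ if $k(T)>m$. For such $T$, let $c_T(k)$ be the coefficient of $t^{-k}$ in $F_{T,-k(T)}$. We claim that $c_T(k)$ does not depend on the large set $T$.

Suppose first that $T\subset T'$ are both large. Order the variables so that $T$ and $T'$ are final segments. Expand $F$ by developing each $(t_i-t_j)^{-1}$ in non-negative powers of the later variable. The part of this series of degree $d$ in the variables of $T$ is the expansion of $F_{T,d}$. So the coefficient of $t^{-k}$ is $c_T(k)$, and for the same reason it is $c_{T'}(k)$.

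In general, put $T_+=\{i\mid k_i>0\}$. If $T$ is large, so are $T\cap T_+$ and $T_+$. Hence $c_T(k)=c_{T\cap T_+}(k)=c_{T_+}(k)$, which proves the claim.

Call the common value $c(k)$, and put $c(k)=0$ if $k$ has no large set. Only finitely many $F_{T,d}$ with $d<-m$ are non-zero. So $C=\sum_kc(k)t^{-k}$ is a Laurent polynomial of degree $n-m$. By construction, $C_{T,d}=F_{T,d}$ whenever $d<-m$. Thus $F'=F-C$ is bounded.
\end{proof}

\subsection{Correlation functions of a functional}
Let $a_1,\dots,a_r\in W$ be homogeneous. By locality, $Y[a_1,z_1]\cdots Y[a_r,z_r]\vac$ is the expansion of an element
\begin{align*}
E(a_1,\dots,a_r)\in W[[z_1,\dots,z_r]][(z_i-z_j)^{-1}].
\end{align*}
We use the following standard properties; see \cite[Section 4.5]{FB}.
\begin{enumerate}
\item[(E1)] $E$ is supersymmetric under simultaneous permutations of the $a_i$ and the $z_i$.
\item[(E2)] $\rho^l_{i,i+1}E(a_1,\dots,a_r)=E(a_1,\dots,(a_i)_{[l]}a_{i+1},\dots,a_r)$ for all $l\in\Z$.
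\item[(E3)] Inserting $\vac$ adds a variable on which $E$ does not depend. Moreover, $E(a)=\mathrm{e}^{z_1D}a$ and $E(a,b)|_{z_2=0}=Y[a,z_1]b$.
\end{enumerate}
In a differential superalgebra, $E(a_1,\dots,a_r)=\prod_i\mathrm{e}^{z_iD}a_i$. For a linear functional $\phi$ and $a_i\in W^{\mu_i}$, boundedness of $\phi E(a_1,\dots,a_r)\in\mathcal L_r$ always refers to the type $(\mu_1,\dots,\mu_r)$.

\begin{lemma}\label{lem:kill}
{\rm(1)} If $\phi E(a)$ is bounded, then $\phi((D+m-n)a)=0$. If $\phi E(a,b)$ is bounded, then $\phi(a\circ b)=0$.

{\rm(2)} If $A$ is a differential superalgebra and $\phi\in A^*$ vanishes on $O(A)$, then every $\phi E(a_1,\dots,a_r)$ is bounded.
\end{lemma}
\begin{proof}
(1) In the first case $\phi(\mathrm{e}^{zD}a)$ is a multiple of $\mathrm{e}^{(n-m)z}$, which gives the claim. In the second case put $F(t_1,t_2)=\phi E(a,b)$. The function $F(t,1)=t^{n-m}F(1,t^{-1})$ has order at least $-m$ at $0$ and degree at most $n$ at $\infty$. Since $s>m$ and $s-N-1<-n$, the rational form
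\begin{align*}
\frac{t^s}{(t-1)^{N+1}}F(t,1)\frac{dt}{t}
\end{align*}
is regular away from $t=1$. Its residue at $1$ is $\phi(a\circ b)$, which must therefore vanish.

(2) By \eqref{eq:index}, the function is the finite sum of the terms $\phi(a_{1,k_1}\cdots a_{r,k_r})t^{-k}$ with $\sum_ik_i=m-n$. If $k(T)>m$, the product of the factors indexed by $T$ is already zero in $\bar A$.
\end{proof}

\section{The structure theorem}\label{sec:main}

Let $W$ have a good filtration. Fix a presentation $A=\gr W=P/I$ as in \eqref{eq:H}, and homogeneous lifts $e_\alpha\in G_{p_\alpha}$ of the images of the $x_\alpha$.

Call $\phi\in G_p^*$ \emph{bounded} if $\phi E(a_1,\dots,a_r)$ is bounded for all $r\geq1$ and all homogeneous $a_i\in G_{q_i}$ with $\sum_iq_i\leq p$. Let $B_p$ be the space of such functionals. By Lemma \ref{lem:kill}, a functional on $G_p/G_{p-1}=A_p$ is bounded if and only if it vanishes on $O(A)_p$. So restriction gives an exact sequence
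\begin{align}\label{eq:exact}
0\to Z(A)_p^*\to B_p\to B_{p-1}.
\end{align}

\begin{proposition}\label{prop:extend}
For $p\geq1$ there is a linear map $B_{p-1}\to\Ob_p^*$ whose kernel is contained in the image of $B_p$.
\end{proposition}
\begin{proof}
Let $\phi\in B_{p-1}$, and extend it arbitrarily to $\phi'\in G_p^*$.

\emph{Step 1: correcting the correlation functions of the generators.}
For a word $w=(\alpha_1,\dots,\alpha_r)$ with $\sum_ip_{\alpha_i}=p$, put $F_w=\phi'E(e_{\alpha_1},\dots,e_{\alpha_r})$. Non-negative products lower the filtration. By (E1) and (E2), the polar coefficients of $F_w$ are therefore, up to sign, correlation functions of $\phi$, and so they are bounded. Proposition \ref{prop:cousin} gives bounded functions $F'_w$ such that each $F_w'-F_w$ is a power series.

The family $(F_w)$ is supersymmetric. After averaging over the symmetric groups, we may assume the same of $(F'_w)$. Since $P$ is the free supercommutative algebra on the $D^jx_\alpha$, there is then a unique $\psi\in P_p^*$ with
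\begin{align*}
\psi E(x_{\alpha_1},\dots,x_{\alpha_r})=F'_w-F_w\quad\text{for all }w.
\end{align*}
We extend functionals on $P_p$ by zero to the other degrees.

\emph{Step 2: passing to composite fields.}
Let $\mathcal T$ be the vector space with basis the finite sequences $u=((\alpha_1,j_1),\dots,(\alpha_h,j_h))$, where $h\geq0$ and $j_i\geq0$. It is graded by $\mu$, the parity, and the degree $\sum_ip_{\alpha_i}$. Define linear maps to $W$ and $P$ by
\begin{align*}
u_W=(e_{\alpha_1})_{[-j_1-1]}\cdots(e_{\alpha_h})_{[-j_h-1]}\vac,\qquad
u_P=(x_{\alpha_1})_{[-j_1-1]}\cdots(x_{\alpha_h})_{[-j_h-1]}1.
\end{align*}
For $u\in\mathcal T_q$, the symbol of $u_W$ in $A_q$ is the image of $u_P$. The map $\mathcal T_q\to P_q$ is onto. By induction on $q$, so is $\mathcal T_{\leq q}\to G_q$. We claim that
\begin{align}\label{eq:star}
\phi'E(u^1_W,\dots,u^r_W)+\psi E(u^1_P,\dots,u^r_P)\quad\text{is bounded}
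\end{align}
for all homogeneous $u^i\in\mathcal T_{\leq q_i}$ with $\sum_iq_i\leq p$.

It suffices to treat basis vectors. If their total degree is less than $p$, the second term is zero and the first is a correlation function of $\phi$. Otherwise, let $w$ be the word obtained by listing all letters $\alpha$ of $u^1,\dots,u^r$ in order. By (E2) and (E3), the two terms arise from $F_w$ and from $F_w'-F_w$ by one and the same sequence of operations: adding $r$ variables, and then applying operators $\rho^{-j-1}_{i,i+1}$. So their sum arises in this way from $F'_w$, and it is bounded.

\emph{Step 3: the obstruction.}
Let $y\in I_q$ and $y'\in P_{p-q}$ be homogeneous. Lift $y$ to a homogeneous element of $\mathcal T_q$. Its image in $W$ lies in $G_{q-1}$. Subtracting an element of $\mathcal T_{\leq q-1}$, we obtain a homogeneous $u\in\mathcal T_{\leq q}$ with
\begin{align*}
u_W=0,\qquad u_P\in y+P_{<q}.
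\end{align*}
Lift $y'$ to a homogeneous $u'\in\mathcal T_{p-q}$. Applying \eqref{eq:star} to $(u,u')$ and $(u',u)$ shows that $\psi E(y,y')$ and $\psi E(y',y)$ are bounded. If $q=p$, it also shows that $\psi E(y)$ is bounded.

By Lemma \ref{lem:kill}(1), $\psi$ vanishes on the denominator of \eqref{eq:H}. Its restriction to $I\cap O(P)$ thus defines an element of $\Ob_p^*$. Condition \eqref{eq:star} is linear in $(\phi',\psi)$. So we may choose this pair for each vector of a basis of $B_{p-1}$ and extend linearly. This gives a linear map $B_{p-1}\to\Ob_p^*$.

\emph{Step 4: the extension.}
Suppose that $\psi$ vanishes on $I\cap O(P)$. Then $\psi=\psi_1+\psi_2$ in $P_p^*$, with $\psi_1(I)=0$ and $\psi_2(O(P))=0$. View $\psi_1$ as a functional on $G_p$ through $G_p/G_{p-1}=P_p/I_p$. Then $\phi''=\phi'+\psi_1$ extends $\phi$. The function $\phi''E(u^1_W,\dots,u^r_W)$ is the sum in \eqref{eq:star} minus $\psi_2E(u^1_P,\dots,u^r_P)$. The latter is bounded by Lemma \ref{lem:kill}(2). Hence $\phi''\in B_p$.
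\end{proof}

\begin{theorem}\label{thm:main}
Let $W$ be a $\C/\Z$-graded vertex superalgebra with a good filtration, and let $n,m\geq0$. For any presentation $\gr W=P/I$, the map \eqref{eq:eta} satisfies
\begin{align*}
\dim\Ker\eta\leq\dim\Ob
\end{align*}
in $\Z_{\geq0}\cup\{\infty\}$. If $\Ob=0$, then $\gr Z_{n,m}(W)\simeq Z_{n,m}(\gr W)$.
\end{theorem}
\begin{proof}
We may assume that $\dim\Ob<\infty$. Filter $B_p$ by the subspaces of functionals that vanish on $G_{q-1}$, for $0\leq q\leq p+1$. By \eqref{eq:exact}, restriction to the $G_q$ embeds $\gr B_p$ in $\bigoplus_{q\leq p}Z(A)_q^*$. Let $c_p$ be the codimension of the image. Then $c_0=0$.

Let $B'$ be the image of $B_p$ in $B_{p-1}$. By Proposition \ref{prop:extend}, it has codimension at most $\dim\Ob_p$. The filtration is finite, so $\gr B'$ has the same codimension in $\gr B_{p-1}$. By \eqref{eq:exact}, $\gr B_p=\gr B'\oplus Z(A)_p^*$. Hence $c_p\leq c_{p-1}+\dim\Ob_p$, and so $c_p\leq\dim\Ob$ for all $p$.

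Take $p$ so large that $\Ob$ vanishes in all higher degrees. By Proposition \ref{prop:extend}, each element of $B_p$ extends step by step to a functional on $W$ whose correlation functions are all bounded. This functional vanishes on $O(W)$, by Lemma \ref{lem:kill}(1). An element of $(\Ker\eta)_q$ is represented by a vector in $G_q\cap O(W)$. Therefore $\gr B_p$ annihilates $\bigoplus_{q\leq p}(\Ker\eta)_q$, and this space has dimension at most $c_p\leq\dim\Ob$. Now let $p\to\infty$.
\end{proof}

\begin{theorem}\label{thm:PBW}
Suppose that $V$ satisfies {\rm(F)}, and let $n,m\geq0$. Then $\eta$ is an isomorphism, and the ordered monomials
\begin{align*}
e_{\alpha_1}\md{k_1}\cdots e_{\alpha_r}\md{k_r}\vac,\qquad
k_i\in\mu_{\alpha_i},\quad \sum_ik_i=m-n,\quad \sum_{k_i>0}k_i\leq m,
\end{align*}
form a basis of $Z_{n,m}(V)$. Those with $\sum_ip_{\alpha_i}\leq p$ form a basis of the image of $G_p$.
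\end{theorem}
\begin{proof}
By (F), $(\gr V,\partial)$ is the arc algebra of the free supercommutative algebra on the symbols $x_\alpha$ of the $e_\alpha$. Apply Lemma \ref{lem:change} with $\delta=H'$, using the jet degree if $\mathcal N=0$ and the weight otherwise. It shows that $(\gr V,D)$ is also free on the $x_\alpha$. So we may take $I=0$, and $\eta$ is an isomorphism by Theorem \ref{thm:main}.

By Section \ref{sec:comm}, the displayed vector has symbol $x_{\alpha_1,k_1}\cdots x_{\alpha_r,k_r}$ in $Z(\gr V)$. In total index $m-n$, the two inequalities in Lemma \ref{lem:free} are equivalent. So these symbols form a basis of $Z(\gr V)\simeq\gr Z(V)$.
\end{proof}

In cases (a) and (b) of Section \ref{sec:def}, this says that the $e_\alpha$ with $\mu_\alpha=0$ are PBW generators of the twisted Zhu algebra. Their supercommutators lower the degree, because $\gr V$ is supercommutative. When all $p_\alpha>0$, an algebra with these two properties is the enveloping algebra of a non-linear Lie superalgebra \cite[Theorem 3.6]{DK06}. This recovers \cite[Theorem A]{G} in full and extends it to the algebras of \cite{HY}.

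\section{Associated schemes}\label{sec:schemes}

In this section the weights of $V$ lie in $\frac1L\Z_{\geq0}$, and $V(\Delta)$ is the space of weight $\Delta$.

\subsection{The standard filtration}\label{sec:standard}
Let $F^jV$ be the span of the vectors $a^1_{(-j_1-1)}\cdots a^r_{(-j_r-1)}\vac$ with $j_i\geq0$ and $\sum_ij_i\geq j$. Li \cite{L05} proved that $(F^iV)_{(l)}F^jV$ lies in $F^{i+j-l-1}V$ for all $l$, and in $F^{i+j-l}V$ for $l\geq0$. He also proved that $R_V=V/F^1V$ generates the differential superalgebra $(\gr^FV,\partial)$. One calls $V$ \emph{classically free} if the surjection $J_\infty R_V\to\gr^FV$ is bijective. Put
\begin{align*}
G_p=\sum_{\Delta-j\leq p/L}F^jV\cap V(\Delta).
\end{align*}
The weights of $F^jV$ are at least $j$, so $G_{-1}=0$. By Li's inclusions, $G$ is a good filtration. It is stable under $g$ and $H$, and $\gr V=\gr^FV$ up to regrading. The derivation $H'$ acts on $J_\infty R_V$ compatibly with this surjection and preserves the jet degree. Lemma \ref{lem:change} therefore gives
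\begin{align}\label{eq:jets}
(J_\infty R_V,\partial)\simeq(J_\infty R_V,\partial+H')\twoheadrightarrow(\gr V,D).
\end{align}
For $n=m=0$, Section \ref{sec:comm} gives
\begin{align}\label{eq:fixed}
Z_{0,0}(J_\infty R_V,\partial)=R_V\big/\bigl(R_V^\mu\mid\mu\neq0\bigr).
\end{align}
This is the algebra of functions on the fixed scheme, denoted by $R_{g,H}(V)$ in \cite{G}. It maps onto $\gr Z_{0,0}(V)$, so $G$ induces on $Z_{0,0}(V)$ the usual filtration by weight.

\subsection{Classical freeness}
Let $\mathsf j$ be the derivation of an arc algebra that multiplies $J^{(j)}$ by $j$. Write $J^{>n}=\bigoplus_{j>n}J^{(j)}$.

\begin{lemma}\label{lem:arcs}
Let $R$ have trivial $\C/\Z$-grading, and equip $J=J_\infty R$ with $D=\partial+\mathsf j$. Let $m=0$ and $n\in\Z_{\geq0}$. Then $J\circ J=J^{>n}$, the map $J^{(n)}\to Z_{n,0}(J)$ is bijective, and $J$ has a presentation with $\Ob=0$.
\end{lemma}
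\begin{proof}
Here $Q_0(D)=D(D-1)\cdots(D-n)$. Since $D-j$ maps $J^{>j-1}$ into $J^{>j}$, we have $J\circ J\subset J^{>n}$. For $r\in R$,
\begin{align}\label{eq:falling}
\partial^jr=D(D-1)\cdots(D-j+1)r.
\end{align}
So the image of $\partial^jr$ in $\bar J$ involves only eigenvalues of $D$ that are at least $j$. No eigenvalue on $\bar J$ exceeds $n$, and hence $J^{>n}\subset J\circ J$. The eigenspace of $D$ in $J/J^{>n}$ for the eigenvalue $n$ is $J^{(n)}$. This gives the second claim, by \eqref{eq:index}.

Write $R=S/I_0$ with $S$ a free supercommutative algebra, and put $P=(J_\infty S,\partial+\mathsf j)$. It is free by Lemma \ref{lem:change}. We have $J=P/I$, where $I$ is generated by the $\partial^jr$ with $r\in I_0$. The ideal $I$ is graded by the jet degree, so $I\cap(P\circ P)=I^{>n}$.

The space $I^{>2n}$ is spanned by products $v\,\partial^jr$ with $r\in I_0$ in which $j>n$ or $v\in P^{>n}$. In the first case the product lies in $I\circ P$, by \eqref{eq:falling}. In the second it lies in $P\circ I$. On $I^{>n}/I^{>2n}$ the operator $Q_0(D)$ is triangular with non-zero diagonal entries, hence bijective. So
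\begin{align*}
I^{>n}\subset Q_0(D)I+I^{>2n}\subset I\circ P+P\circ I,
\end{align*}
and Lemma \ref{lem:Hzero} applies.
\end{proof}

\begin{theorem}\label{thm:cf}
Let $g=\mathrm{e}^{2\pi iH}$. For $n\in\Z_{\geq0}$ there are natural surjections
\begin{align*}
\eta_n\colon(J_\infty R_V)^{(n)}\twoheadrightarrow\gr Z_{n,0}(V).
\end{align*}
They are all bijective if and only if $V$ is classically free.
\end{theorem}
\begin{proof}
The $\C/\Z$-grading is trivial. Put $J=(J_\infty R_V,\partial+\mathsf j)$. Lemma \ref{lem:change} and \eqref{eq:jets} give a surjection $\pi\colon J\to(\gr V,D)$, which is bijective exactly when $V$ is classically free. Define $\eta_n$ as the composite
\begin{align*}
J^{(n)}\simeq Z_{n,0}(J)\twoheadrightarrow Z_{n,0}(\gr V)\twoheadrightarrow\gr Z_{n,0}(V).
\end{align*}
If $\pi$ is bijective, so is $\eta_n$, by Lemma \ref{lem:arcs} and Theorem \ref{thm:main}.

Otherwise take $0\neq y\in\Ker\pi$, and let $y_0\in J^{(n)}$ be its non-zero component of least jet degree. Then $y\equiv y_0$ modulo $J^{>n}=J\circ J$. Hence $\eta_n(y_0)=0$ for this $n$.
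\end{proof}

\subsection{Smooth associated schemes}
We call a finitely generated supercommutative algebra \emph{smooth} if homomorphisms from it lift along square-zero extensions of supercommutative algebras.

\begin{theorem}\label{thm:smooth}
Let $V$ be classically free, with $R_V$ finitely generated and smooth. Then $\eta$ is an isomorphism for all $g,n,m$, and
\begin{align*}
\gr Z_{n,m}(V)\simeq Z_{n,m}(J_\infty R_V,\partial).
\end{align*}
In particular, $\gr Z_{0,0}(V)$ is the algebra \eqref{eq:fixed}.
\end{theorem}
\begin{proof}
By \eqref{eq:jets}, $\gr V$ is isomorphic to $A=(J_\infty R_V,\partial)$. Write $R_V=S/I_0$, with $S$ free on finitely many generators that are homogeneous for all gradings. Then $A=P/I$ with $P=J_\infty S$. Put
\begin{align*}
\mathfrak d=I\circ P+P\circ I,\qquad M=I/\mathfrak d,\qquad K=\bigl(I\cap(P\circ P)\bigr)/\mathfrak d\subset M.
\end{align*}
By Lemma \ref{lem:Hzero} and Theorem \ref{thm:main}, it suffices to show that $K=0$.

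Since $(P\circ P)I\subset\mathfrak d$, the space $M$ is a $\bar P$-module and $IK=0$. The algebra $\bar P$ is finitely generated. The module $M$ is finitely generated too, because $I$ is generated by the derivatives of finitely many homogeneous elements and $Q_\mu(D)$ annihilates $M^\mu$.

Let $c\geq1$. By smoothness, the identity of $R_V$ lifts successively to a homomorphism $R_V\to S/I_0^c$. Each lift can be chosen $\C/\Z$-graded. Indeed, the components of a lift that shift $\mu$ take values in the square-zero kernel, so the remaining component is again a homomorphism.

Composing with $S/I_0^c\to P/I^c$ and using the universal property of $A$, we obtain a section of $P/I^c\to A$ as differential superalgebras. Thus $P/I^c=A\oplus I/I^c$. The span of the $\circ$-products in $P/I^c$ is then the direct sum of $A\circ A$ and the image of $\mathfrak d$. Intersecting with $I/I^c$ gives
\begin{align*}
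I\cap(P\circ P)\subset\mathfrak d+I^c.
\end{align*}
Hence $K\subset I^{c-1}M$ for every $c$.

Finitely generated supercommutative algebras, including their Rees algebras, are noetherian. So the Artin--Rees lemma holds for $\bar P$. For large $c$ it gives $K=K\cap I^cM\subset IK=0$.
\end{proof}

For instance, the theorem applies to chiral differential operators on an affine algebraic group $G$. These are classically free with $R_V=\C[T^*G]$; see \cite{A}.

\begin{example}\label{ex:counter}
Let $V=\C[\partial^jx,\partial^jy\mid j\geq0][w]$ be the commutative vertex algebra with $\partial w=xy$, where $x,y,w$ have weight $1$. Then $R_V=\C[x,y,w]/(xy)$.

The equations $\partial^i(xy)=0$ for $0\leq i\leq j$ define a union of coordinate subspaces of codimension $j+1$. So the $\partial^i(xy)$ form a regular sequence, and the character of $J_\infty R_V$ is
\begin{align*}
\frac{\prod_{i\geq2}(1-q^i)}{\prod_{i\geq1}(1-q^i)^3}=\frac1{(1-q)\prod_{i\geq1}(1-q^i)^2}.
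\end{align*}
This is also the character of $V$. Hence $V$ is classically free.

Let $g$ fix $w$ and change the signs of $x$ and $y$. The algebra \eqref{eq:fixed} is $\C[w]$. On the other hand, the ideal $O(V)$ at level zero contains all $\partial^jx$ and $\partial^jy$, as well as $Dw=xy+w$. So $Z_{0,0}(V)=\C$, and $\eta$ is not injective.
\end{example}

\section{Applications}\label{sec:appl}

\subsection{Induced modules}
Let $V$ be a vertex operator algebra, and let $g^L=1$. For $n,m\in\frac1L\Z_{\geq0}$ write $Z_{n,m}=A_{g,n,m}(V)$. By \cite{DJ2}, the product $a\md{-n}b$ induces a map
\begin{align}\label{eq:mult}
Z_{n,0}\otimes_{Z_{0,0}}Z_{0,m}\to Z_{n,m},
\end{align}
and for $m=0$ this product is the right action of $Z_{0,0}$. Moreover, $\bigoplus_nZ_{n,0}\otimes_{Z_{0,0}}U$ is the universal admissible $g$-twisted module generated by a $Z_{0,0}$-module $U$.

\begin{corollary}\label{cor:verma}
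Assume {\rm(F)}. Then $Z_{n,0}$ is a free right $Z_{0,0}$-module on the monomials of Theorem \ref{thm:PBW} in which all $k_i<0$, and \eqref{eq:mult} is injective. As a graded space, the universal module generated by $U$ is
\begin{align*}
\C[x_{\alpha,k}\mid k\in\mu_\alpha,\ k<0]\otimes U.
\end{align*}
\end{corollary}
\begin{proof}
The symbol of $a\md{-n}b$ in $Z_{n,m}(\gr V)$ is $a_{-n}b_m$. By Lemma \ref{lem:free}, the components of index $-n$ and $m$ at levels $(n,m)$ are $Z_{n,0}(\gr V)$ and $Z_{0,m}(\gr V)$. So on symbols the product is multiplication of monomials.

For $m=0$, each basis monomial factors uniquely into a monomial with negative indices and one with zero indices. This gives freeness. For any $m$, the source of \eqref{eq:mult} then has a basis indexed by pairs: a monomial with negative indices of sum $-n$, and a monomial with non-negative indices of sum $m$. Their products are distinct basis vectors of $\gr Z_{n,m}$, which gives injectivity.
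\end{proof}

\subsection{Affine $W$-algebras}
The universal $W$-algebra $V=W^k(\mathfrak g,f)$ is freely generated by finitely many fields of positive weights in $\frac12\Z$ \cite{KW}. Comparing characters shows that $\gr^FV$ is the free differential superalgebra on their symbols.

Let $g$ be any automorphism commuting with $H$. It need not come from $\mathfrak g$ or be diagonalizable. It is locally finite, since the weight spaces are finite-dimensional. Let $\mathfrak m\subset R_V$ be the ideal of positive weights. Choose a graded $g_s$-stable complement to $\mathfrak m^2$ in $\mathfrak m$, and lift a homogeneous eigenbasis of it to eigenvectors $e_\alpha\in V$. Then (F) holds for the filtration of Section \ref{sec:standard}. So Theorem \ref{thm:PBW} gives a basis of $Z_{n,m}(W^k(\mathfrak g,f))$ for all $k,g,n,m$.

\subsection{Rational vertex operator algebras}
Let $V$ be a simple rational vertex operator algebra with non-negative weights, and take $g=1$. It has finitely many simple modules $M=\bigoplus_{n\geq0}M(n)$, with $M(0)\neq0$ and $\dim M(n)<\infty$. Dong and Jiang \cite{DJ1} proved that
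\begin{align*}
A_{n,0}(V)\simeq\bigoplus_M\Hom_\C(M(0),M(n)).
\end{align*}
Together with Theorem \ref{thm:cf} and Section \ref{sec:def}(c), this gives the following.

\begin{corollary}\label{cor:rational}
For all $n\geq0$,
\begin{align*}
\dim(J_\infty R_V)^{(n)}\geq\sum_M\dim M(0)\dim M(n).
\end{align*}
Equality holds for every $n$ if and only if $V$ is classically free.
\end{corollary}

For the Ising model, $R_V=\C[x]/(x^3)$. For $n=0,1,2$ the left side is $3,2,4$ and the right side is $3,2,3$. So the necessary condition of \cite{SZ} holds, and the failure of classical freeness, first proved in \cite{EH}, is detected at level $2$.

\end{document}
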